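\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\LS}{Ldim}

\title{A Short Proof of the Inapproximability of\\ VC Dimension and Littlestone's Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manurangsi and Rubinstein (COLT 2017) proved conditional $n^{\log^{1-o(1)}n}$ time lower bounds for approximating the VC Dimension of an explicit concept class within a factor $2-o(1)$, and its Littlestone's Dimension within some constant factor greater than $1$. We prove both results by one reduction from gap 3SAT, whose analysis takes about a page. The proof gives the same lower bound for \emph{every} constant factor, and it needs only the randomized Almost-Exponential Time Hypothesis.
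\end{abstract}

\section{Introduction}

How hard a concept class is to learn is governed by two combinatorial parameters. The VC Dimension~\cite{VC71} determines how many samples a PAC learner needs, and Littlestone's Dimension~\cite{Lit88} is the number of mistakes that an online learner can be forced to make. If the class is written out as a binary matrix of size $n$, then either parameter can be computed in time $n^{O(\log n)}$.

Manurangsi and Rubinstein~\cite{MR17} showed that settling for an approximation saves little time. Under the randomized Exponential Time Hypothesis (ETH), they proved a lower bound of $n^{\log^{1-o(1)}n}$ for approximating VC Dimension within a factor $2-o(1)$, and Littlestone's Dimension within a constant factor slightly above $1$.\footnote{An algorithm approximates a quantity $D$ \emph{within a factor $F\ge1$} if its output lies in $[D/F,D]$ with probability at least $2/3$. In~\cite{MR17} the ratio is written as $1/F$. Logarithms are in base $2$.} Each dimension has its own reduction there, and the second is considerably more intricate than the first.

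We give one short proof of both results, in a stronger form. Our assumption, randomized Almost-ETH (Hypothesis~\ref{hyp}), says that 3SAT with $M$ clauses needs time $2^{M^{1-o(1)}}$. It is weaker than randomized ETH.

\begin{theorem}[Hardness of Approximating Both Dimensions]\label{thm:main}
Assume randomized Almost-ETH, and fix $\eps\in(0,1]$. No algorithm with running time $n^{O(\log^{1-\eps}n)}$ approximates VC Dimension, or Littlestone's Dimension, within a factor $O(\log^{\eps/10}n)$. In particular, approximating either dimension within any constant factor requires time $n^{\log^{1-o(1)}n}$.
\end{theorem}

\subsection{Discussion}

The choice of hypothesis now matters. Two preprints of October 2026~\cite{Ope26,Cla26} refute ETH, which makes statements conditioned on it vacuous. Their running times are consistent with Almost-ETH; see~\cite{MIT26}. We make no use of these algorithms.

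What remains of~\cite{MR17} is unconditional: gap-producing reductions from 3SAT with $M$ clauses to instances of size $2^{M^{1/2+o(1)}}$. We reprove this too, with any constant gap and with size $2^{\sqrt M\,\mathrm{polylog}\,M}$ (Remark~\ref{rem:const}).

Like the original proof, ours starts from a PCP of nearly linear size, and this is the only substantial result that we cite. We ask less of it. The original proof uses the two-query PCP of Moshkovitz and Raz~\cite{MR10}, with soundness tending to $0$. Any constant gap for 3SAT is enough here.

\subsection{Techniques}

We keep the outline of~\cite{MR17}. Elements encode assignments to blocks of about $\sqrt m$ clauses, where $m$ is the number of clauses of the gap instance. Each concept has a \emph{seed}, and each seed has its own random consistency test. A natural reduction of this kind is considered and discarded in~\cite[Section~3.1]{MR17}, because the concepts of a single seed can already shatter one element from every block. The authors go on to add elements that select the test and, for Littlestone's Dimension, a gadget that controls the order in which elements appear.

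We return to the discarded reduction and tolerate its flaw. Making $k$ \emph{copies} of each element multiplies the dimension by $k$ in the satisfiable case, but does not help a single seed. We then add a random \emph{fingerprint} of each block's assignment to the test. Now, for an unsatisfiable formula, \emph{every} moderately large set of elements fails the tests of almost all seeds. If the set meets many blocks, it is caught by the consistency test, and if it meets few, it is caught by the fingerprints. Since this holds for every set, the order of the elements plays no role, and we can bound Littlestone's Dimension directly.

The partitioning lemma, random matchings, test-selection elements, ordering gadget and threshold projection of~\cite{MR17} are no longer needed.

\subsection{Related Work}

The quasi-polynomial algorithm for VC Dimension is due to Linial, Mansour and Rivest~\cite{LMR91}. Hardness of exact computation was shown by Papadimitriou and Yannakakis~\cite{PY96} for VC Dimension, and by Frances and Litman~\cite{FL98} for Littlestone's Dimension.

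The closest work after~\cite{MR17} is by Manurangsi~\cite{Man23}, who gave a simple reduction to both problems from a gap version of unbalanced biclique. Combined with known hardness results for biclique, it rules out factors as large as $\log^{1-o(1)}n$ in polynomial time, which we do not recover. For constant factors, however, its time lower bound from ETH is $n^{\log^{1/3-o(1)}n}$, and it reaches $n^{\Omega(\log n)}$ only under a strong planted clique hypothesis. It therefore does not imply the theorems of~\cite{MR17}.

Several ingredients below come from earlier work. Blocks of square-root size go back to birthday repetition~\cite{AIM14}, and the covering property of random sets of clauses is used as in~\cite{CCK17}. From~\cite{MR17} we take the independent tests and the union bound over them, and the observation that concepts with the same seed agree on a block once they share an element of it. Copies also appear there, as part of the ordering gadget. From~\cite{Man23} we take the idea of separating large VC Dimension from small Littlestone's Dimension, and the plan of first collecting positive examples and then counting. Fingerprints are the standard randomized equality test, and our leaf count is the usual encoding of a path by the positions of mistakes, as in~\cite{BPS09}. Our contribution is the observation that copies and fingerprints suffice to repair the discarded reduction.

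\section{Preliminaries}

A concept class $\cC$ is a nonempty family of subsets, called concepts, of a finite universe $\cU$. The input to our problems is the incidence matrix of $\cU$ and $\cC$.

\begin{definition}[VC Dimension~\cite{VC71}]
The class $\cC$ \emph{shatters} $X\subseteq\cU$ if every subset of $X$ equals $X\cap C$ for some $C\in\cC$. The largest size of a shattered set is denoted $\VC(\cC,\cU)$.
\end{definition}

\begin{definition}[Littlestone's Dimension~\cite{Lit88}]
A \emph{labeled tree} is a complete binary tree whose internal nodes are labeled by elements of $\cU$. A concept $C$ determines a path from the root to a leaf: at a node labeled $x$, it takes the $1$-edge if $x\in C$ and the $0$-edge otherwise. The tree is a \emph{mistake tree} if every leaf is reached by some concept of $\cC$. The largest depth of a mistake tree is denoted $\LS(\cC,\cU)$.
\end{definition}

Placing the elements of a shattered set on successive levels gives a mistake tree, so
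\begin{equation}\label{eq:compare}
\VC(\cC,\cU)\le\LS(\cC,\cU).
\end{equation}
We will also use the standard estimate $\sum_{i\le r}\binom di\le(ed/r)^r$, valid for $1\le r\le d$.

\subsection{Gap 3SAT and PCP}

\begin{hypothesis}[Randomized Almost-ETH]\label{hyp}
For no constant $\delta>0$ is there a bounded-error randomized algorithm that decides 3SAT on formulas with $M$ clauses in time $2^{O(M^{1-\delta})}$.
\end{hypothesis}

The name is from~\cite{Man26}. The hypothesis is equivalent to its version with variables counted instead of clauses, and to the randomized form of the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH90}; see~\cite{MIT26}. Randomized ETH implies it, because by the sparsification lemma~\cite{IPZ01} randomized ETH excludes even time $2^{o(M)}$.

We regard a 3CNF formula as a list of clauses, possibly with repetitions. It is \emph{$\gamma$-unsatisfiable} if every assignment violates at least a $\gamma$ fraction of the list.

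\begin{theorem}[Quasi-linear PCP~\cite{Din07}, building on~\cite{BS08}]\label{thm:pcp}
There are constants $\gamma\in(0,1]$ and $c>0$, and a polynomial-time algorithm that maps a 3CNF formula $\varphi$ with $M$ clauses to a 3CNF formula $\psi$ with $m=O(M\log^cM)$ clauses, such that $\psi$ is satisfiable if $\varphi$ is, and is $\gamma$-unsatisfiable otherwise.
\end{theorem}

By repeating the list of clauses, we may assume that $m\ge M$.

\section{Inapproximability of VC Dimension and Littlestone's Dimension}

The rest of the paper proves the following unconditional statement.

\begin{theorem}\label{thm:red}
Let $\gamma\in(0,1]$. There is a randomized reduction that takes a 3CNF formula $\psi$ with $m$ clauses and an integer $k$ with $4/\gamma\le k\le\sqrt m$, and outputs $(\cU,\cC)$ with the following properties, where $r=k\lceil\sqrt m\,\rceil$.
\begin{itemize}
\item (Size) The running time, $|\cU|$ and $|\cC|$ are at most $2^{O(k^3\sqrt m)}$.
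\item (Completeness) If $\psi$ is satisfiable, then $\VC(\cC,\cU)\ge rk$.
\item (Soundness) If $\psi$ is $\gamma$-unsatisfiable, then $\LS(\cC,\cU)<7r$ with probability at least $0.99$.
\end{itemize}
\end{theorem}

By~\eqref{eq:compare}, both dimensions are at least $rk$ in the first case, and both are below $7r$ in the second. An approximation of either one within a factor $k/7$ therefore tells the cases apart.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:red}]
Suppose that such an algorithm exists. Taking the median of a constant number of runs raises its success probability to $0.9$. Given a 3CNF formula with $M$ clauses, $M$ large, apply Theorem~\ref{thm:pcp} and then Theorem~\ref{thm:red} with $k=\lceil m^{\eps/12}\rceil$. The output has size $n$ with $\log n=O(m^{(2+\eps)/4})=O(m^{3/4})$. The approximation factor is thus $O(m^{3\eps/40})$, which is less than $k/7$. Hence we decide satisfiability with probability at least $0.89$, in time
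\[
2^{O(m^{3/4})}+2^{O(\log^{2-\eps}n)}\le2^{O(m^{1-\eps^2/4})}.
\]
Since $m=M^{1+o(1)}$, this contradicts Hypothesis~\ref{hyp}.
\end{proof}

\begin{remark}\label{rem:const}
For a constant factor $F$ we may take the constant $k=\lceil\max\{4/\gamma,7F\}\rceil$, and then $\log n=O(\sqrt M\log^{c/2}M)$. An $F$-approximation in time $n^{\log n/(\log\log n)^{c+1}}$ would thus decide 3SAT in randomized time $2^{O(M/\log M)}$. This gives the theorems of~\cite{MR17} in their original ETH formulation, with an explicit $o(1)$ term in the running time.
\end{remark}

\subsection{A Candidate Reduction (and What It Lacks)}

Here is the candidate of~\cite{MR17}, adapted to 3SAT. Take $r$ blocks of clauses, and one element for each satisfying assignment of each block. A seed is a set $S\subseteq[r]$, and comes with a random set $T_S$ of variables. A concept is specified by a seed $S$ and an assignment $\tau$ to $T_S$. It contains the elements that belong to a block in $S$ and agree with $\tau$.

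A satisfying assignment of $\psi$ gives a shattered set of size $r$. But a mistake tree has two possible ways to be deep without one. It can fix the seed and vary $\tau$, gaining one level per block. Copies will make this gain negligible. It can also query many assignments of the same few blocks, where the unsatisfiability of $\psi$ is not felt. Fingerprints will make this eliminate nearly all seeds.

\subsection{The Final Reduction}

The construction is given in Figure~\ref{fig:red}. The assumptions on $k$ imply
\begin{equation}\label{eq:params}
\gamma k\ge4,\qquad 4\le k\le q,\qquad 16\le r\le q^2,\qquad m\le q^2.
\end{equation}

\begin{figure}[ht]
\begin{framed}
Input: A 3CNF formula $\psi$ with $m$ clauses, and an integer $k$.\\
Output: A universe $\cU$ and a concept class $\cC$.\\
Put $q=\lceil\sqrt m\,\rceil$ and $r=qk$. All random choices are uniform and independent.
\begin{itemize}
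\item \emph{Blocks.} For each $i\in[r]$, block $i$ consists of $r$ random clauses of $\psi$, drawn with replacement. Let $V_i$ be the set of their variables. A \emph{local assignment} is a pair $(i,\sigma)$, where $\sigma\in\{0,1\}^{V_i}$ satisfies all clauses of block $i$. Let $\cA$ be the set of local assignments.
\item \emph{Elements.} The universe is $\cU=\{x_{i,\sigma,j}:(i,\sigma)\in\cA,\ j\in[k]\}$. We call $x_{i,\sigma,j}$ a \emph{copy} of $(i,\sigma)$, and an \emph{element of block $i$}.
\item \emph{Tests.} A \emph{seed} is a set $S\subseteq[r]\times[k]$. For each seed $S$, draw $rk^2$ random clauses and let $T_S$ be the set of their variables. Also draw a random \emph{fingerprint function} $h_S:\cA\to\{0,1\}^{k^2}$.

An \emph{answer} for $S$ is a pair $(\tau,a)$, where $\tau\in\{0,1\}^{T_S}$ and $a=(a_1,\dots,a_r)$ is a list of $k^2$-bit strings. It \emph{accepts} $(i,\sigma)\in\cA$ if
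\[
\sigma\text{ and }\tau\text{ agree on }V_i\cap T_S\qquad\text{and}\qquad h_S(i,\sigma)=a_i.
\]
\item \emph{Concepts.} For each seed $S$ and each answer $(\tau,a)$ for $S$, put into $\cC$ the concept
\[
C_{S,\tau,a}=\{x_{i,\sigma,j}\in\cU:(i,j)\in S\text{ and }(\tau,a)\text{ accepts }(i,\sigma)\}.
\]
\end{itemize}
\end{framed}
\caption{Reduction from gap 3SAT to both dimensions}
\label{fig:red}
\end{figure}

\textbf{Output Size of the Reduction.} Since $|V_i|\le3r$, we have $|\cA|\le r8^r\le16^r$ and $|\cU|\le k16^r$. There are $2^{rk}$ seeds, each with at most $2^{3rk^2}\cdot2^{rk^2}$ answers. The tests and the matrix can therefore be written down in time $2^{O(rk^2)}=2^{O(k^3\sqrt m)}$.

\textbf{Completeness.} Let $\alpha$ satisfy $\psi$, and put $\sigma_i=\alpha|_{V_i}$. For any seed $S$, the answer given by $\tau=\alpha|_{T_S}$ and $a_i=h_S(i,\sigma_i)$ accepts every $(i,\sigma_i)$. So $C_{S,\tau,a}$ contains $x_{i,\sigma_i,j}$ exactly when $(i,j)\in S$. As $S$ is an arbitrary subset of $[r]\times[k]$, the $rk$ elements $x_{i,\sigma_i,j}$ are shattered.

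\subsection{Soundness}

From now on $\psi$ is $\gamma$-unsatisfiable. We say that a set $P\subseteq\cA$ \emph{passes} the seed $S$ if some answer for $S$ accepts all members of $P$. The proof has two parts.
\begin{enumerate}
\item Any $2q$ local assignments pass only a few seeds.
\item The concepts with any one seed reach only a few leaves of a tree.
\end{enumerate}

\subsubsection{Part I: Every Large Set Passes Few Seeds}

\begin{lemma}\label{lem:seeds}
With probability at least $0.99$, every set of $2q$ local assignments passes fewer than $2^r$ seeds.
\end{lemma}

\begin{proof}
We first check that, with probability at least $0.999$,
\begin{equation}\label{eq:cover}
\text{any $q$ blocks together contain all but at most $\gamma m/2$ of the clauses.}
\end{equation}
A fixed choice of $q$ blocks misses a fixed set of more than $\gamma m/2$ clauses with probability at most $e^{-\gamma qr/2}\le e^{-2q^2}$, by~\eqref{eq:params}. There are at most $2^r2^m\le4^{q^2}$ ways to choose the blocks and the set, and $(4/e^2)^{q^2}<0.001$.

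Fix blocks that satisfy~\eqref{eq:cover}; this determines $\cA$. Fix a set $P\subseteq\cA$ of size $2q$ and a seed $S$. We claim that, over the choice of $T_S$ and $h_S$,
\begin{equation}\label{eq:pass}
\Pr[P\text{ passes }S]\le2^{-rk}.
\end{equation}
\begin{itemize}
\item \emph{Suppose that $P$ meets at most $q$ blocks.} Choose one member of $P$ in each of them as its representative. If $P$ passes $S$, then each of the other members, of which there are at least $q$, has the same fingerprint as the representative of its block. This has probability at most $2^{-k^2q}=2^{-rk}$.

\item \emph{Suppose that $P$ meets more than $q$ blocks.} Call a variable \emph{disputed} if two members of $P$ give it different values. Let $\alpha$ be an assignment to all variables that agrees with every member of $P$ on its undisputed variables. If a clause lies in a block met by $P$ and has no disputed variable, then $\alpha$ satisfies it. But $\alpha$ violates at least $\gamma m$ clauses, so by~\eqref{eq:cover} at least $\gamma m/2$ clauses contain a disputed variable.

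If $P$ passes $S$, then all its members agree with a single $\tau$, so $T_S$ contains no disputed variable. This has probability at most $(1-\gamma/2)^{rk^2}\le e^{-2rk}\le2^{-rk}$.
\end{itemize}

This proves~\eqref{eq:pass}. The $2^{rk}$ seeds have independent tests, so $P$ passes at least $N=2^r$ of them with probability at most
\[
\binom{2^{rk}}{N}2^{-rkN}\le\frac1{N!}\le2^{-N}.
\]
There are at most $|\cA|^{2q}\le2^{8rq}\le2^{2r^2}$ sets $P$. Since $r\ge16$, a union bound over them gives failure probability at most $2^{2r^2-2^r}<0.001$.
\end{proof}

\subsubsection{Part II: One Seed Reaches Few Leaves}

\begin{lemma}\label{lem:leaves}
In any labeled tree of depth $5r$, the concepts with a given seed $S$ reach at most $16^r$ leaves.
\end{lemma}

\begin{proof}
Which elements of block $i$ lie in $C_{S,\tau,a}$ depends on the answer only through $a_i$ and $\tau|_{V_i\cap T_S}$. Any one element $x_{i,\sigma,j}$ of the concept determines both of these: they are $h_S(i,\sigma)$ and $\sigma|_{V_i\cap T_S}$. So two concepts with seed $S$ that share an element of block $i$ agree on all elements of block $i$.

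Along the path of a concept, \emph{mark} each depth at which the path takes a $1$-edge at an element of some block for the first time in that block. At most $r$ depths are marked.

Suppose that two concepts $C,C'$ with seed $S$ reach different leaves. Their paths split at an element $x$ of some block $i$, say with $x\in C\setminus C'$. By the first paragraph they share no element of block $i$, so the common part of their paths takes no $1$-edge in that block. The depth of the split is therefore marked for $C$. It is not marked for $C'$, which takes the $0$-edge there.

Thus the set of marked depths determines the leaf, and the number of leaves reached is at most $\sum_{i\le r}\binom{5r}{i}\le(5e)^r\le16^r$.
\end{proof}

\subsubsection{Putting Things Together}

\begin{proof}[Proof of soundness in Theorem~\ref{thm:red}]
Assume that the conclusion of Lemma~\ref{lem:seeds} holds, and suppose that $\LS(\cC,\cU)\ge7r$. Take a mistake tree of depth $7r$, and follow $1$-edges from the root for $2r$ steps, arriving at a node $v$. The $2r$ elements on the way are distinct, since no concept could take the $1$-edge at an element and later the $0$-edge at the same element. Each local assignment has only $k$ copies, so these elements are copies of at least $2r/k=2q$ different local assignments. Let $P$ consist of $2q$ of them.

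If the path of $C_{S,\tau,a}$ goes through $v$, then $(\tau,a)$ accepts all of $P$, so $P$ passes $S$. By Lemma~\ref{lem:seeds}, there are fewer than $2^r$ such seeds $S$. By Lemma~\ref{lem:leaves}, applied to the subtree of depth $5r$ rooted at $v$, their concepts reach fewer than $2^r\cdot16^r=2^{5r}$ of its leaves. Some leaf is then reached by no concept, a contradiction.
\end{proof}

\section{Conclusion and Open Questions}

One reduction shows that, under randomized Almost-ETH, approximating either dimension within any constant factor takes time $n^{\log^{1-o(1)}n}$. Up to the $o(1)$ term, this also answers the question of~\cite{MR17} on whether constant-factor approximations can be found in time $n^{o(\log n)}$.

We leave two questions. The first is the right tradeoff between factor and time. Our instances have size $2^{O(k^3\sqrt m)}$ for a gap of $k/7$, and a smaller power of $k$ would bring Theorem~\ref{thm:main} closer to the factors that~\cite{Man23} rules out in polynomial time. The second, raised in~\cite{MR17}, is derandomization. For our reduction it would suffice to construct blocks and tests that satisfy the conclusion of Lemma~\ref{lem:seeds}, since the rest of the proof holds for every outcome of the random choices.

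\end{document}
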